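\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{suzuki}{Theorem A}
\newtheorem{lemma}{Lemma}
\newtheorem{property}{Property}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\dx}{\frac{\partial}{\partial x}}
\newcommand{\dy}{\frac{\partial}{\partial y}}

\title[Complete vector fields]{First integrals of complete vector fields on
$\C^2$ with polynomial foliation: a short proof of Bustinduy's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bustinduy proved that a complete vector field on $\C^2$ which is a
transcendental multiple of a polynomial one has proper trajectories, and so
belongs to Suzuki's list. We give a short proof in which the birational theory
of foliations is replaced by Bieberbach's inequality and the lemma on the
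logarithmic derivative.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

A holomorphic vector field $X\not\equiv0$ on $\C^2$ is \emph{complete} if, for
every $z$, its solution $t\mapsto\varphi_z(t)$ with $\varphi_z(0)=z$ is entire.
When $X(z)\neq0$, the \emph{trajectory} $C_z=\varphi_z(\C)$ is of \emph{type
$\C$} if $\varphi_z$ is injective, and of \emph{type $\C^*$} if $\varphi_z$ is
periodic. It is \emph{proper} if its closure is an analytic curve. We let vector
fields act on functions as derivations, and call a meromorphic function $I$ a
\emph{first integral} of $X$ if $XI=0$.

\subsection{Suzuki's Classification}
Apart from textbook function theory, we use only the following results of Suzuki
on arbitrary complete fields. Part (a) comes from \cite{S2,S3} (see also
\cite[\S2.2]{ISY}). Part (b) is \cite[Th\'eor\`eme 4]{S1}, with the list written
as in \cite[\S1.1]{Bu}.

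\begin{suzuki}
Let $X\not\equiv0$ be a complete holomorphic vector field on $\C^2$.

\emph{(a)} Outside an invariant set of logarithmic capacity zero, and hence with
empty interior, all trajectories have the same type, called the \emph{type of
$X$}. If $X$ is of type $\C^*$, it has a nonconstant meromorphic first integral.

\emph{(b)} If all trajectories are proper, a holomorphic automorphism takes $X$
to a field of the following list \emph{(Suzuki's list)}:
\begin{align*}
1)\quad &[a(x)y+b(x)]\dy, \quad a,b \text{ entire};\\
2)\quad &\lambda x\dx+\mu y\dy, \quad \lambda,\mu\in\C;\\
3)\quad &\lambda x\dx+(\lambda my+x^m)\dy,
   \quad \lambda\in\C^*,\ m\in\mathbb N;\\
4)\quad &\lambda(x^my^n)\Big\{nx\dx-my\dy\Big\};\\
5)\quad &\frac{\lambda(x^m(x^\ell y+p)^n)}{x^\ell}
   \Big\{nx^{\ell+1}\dx-[(m+n\ell)x^\ell y+mp+nxp']\dy\Big\}.
\end{align*}
In \emph{4)} and \emph{5)}, $m,n$ are coprime positive integers and $\lambda$ is
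entire. In \emph{5)}, $\ell\ge1$, $p\in\C[x]$ has degree $<\ell$, $p(0)\ne0$,
and $\lambda$ vanishes at $0$ to order at least $\ell/m$.
\end{suzuki}

\subsection{The classifications of Brunella and Bustinduy}
Brunella \cite{Br2} classified the complete polynomial fields on $\C^2$ by means
of McQuillan's theory of foliated surfaces \cite{Mc}. Bustinduy \cite{Bu}
extended this approach to non-polynomial fields that define a polynomial
foliation. His proof resolves the singularities of the foliation and separates
cases according to its Kodaira dimension. It then uses the local models of
Riccati foliations, Brunella's theorem on proper transcendental leaves
\cite{Br1}, and normal forms for functions with fibres $\C$ or $\C^*$. The later
related papers \cite{BG,G} also depend on McQuillan's theory, and we know of no
earlier proof of Bustinduy's theorem that avoids it.

\subsection{Statement of the theorem}
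We prove the main theorem of \cite{Bu}, which is Theorem~1 there.

\begin{theorem}[Bustinduy]\label{main}
Suppose that $X=f\cdot Y$ is a complete holomorphic vector field on $\C^2$, with
$Y$ polynomial with isolated singularities and $f$ transcendental. Then every
trajectory of $X$ is proper, and a holomorphic automorphism takes $X$ into
Suzuki's list.
\end{theorem}

Here $f$ is entire, since it is holomorphic off the finitely many zeros of $Y$;
transcendental means that it is not a polynomial. In \S\ref{s:final} we obtain a
more precise statement: if $X$ is of type $\C$, it has a first integral $Nf^n$
with $N\ne0$ rational and $n\geq1$.

\subsection{About the Theorem and its proof}
It is enough to find a nonconstant meromorphic first integral, and by
Theorem~A(a) we may take $X$ of type $\C$. There are three steps.

\begin{enumerate}
\item The time of $X$ is a univalent function of the time of $Y$. By
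Bieberbach's inequality, $Yf/f$ is then a polynomial (\S\ref{s:cofactor}).
\item Along a trajectory, $Xf/f$ is a logarithmic derivative, so it grows
slowly. Together with the first step, this forces it to be a polynomial in $t$
or in $e^{\pm ct}$ (\S\ref{s:trajectory}).
\item Thus $Xf/f$ satisfies a linear differential equation with constant
coefficients on each trajectory. These coefficients give the first integral
(\S\ref{s:final}).
\end{enumerate}

No result of \cite{Br1,Br2,Bu,Mc} is used, and rational first integrals need no
separate treatment.

Several ideas have precedents. Reading single-valuedness of solutions as
injectivity of the time function goes back to Rebelo \cite{R}. Guillot and
Rebelo \cite{GR} studied the resulting affine structure on the leaves, which
here is described by $Yf/f$. Lemma~\ref{cofactor} is an elementary counterpart
of Brunella's result that parabolic leaves carry a holomorphic foliated affine
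structure (\cite{Br3}; see \cite[\S3]{DG}). The symmetry argument in
Lemma~\ref{ode} is the classical one behind the list of uniformizable affine
structures on curves (see \cite[\S3]{GR}). The lemma on the logarithmic
derivative is also the prototype of McQuillan's tautological inequality; we need
only its one-variable form.

\begin{example}
The simplest member of the family in \cite[Example 2]{Bu} is
\[
f=e^{-xy},\qquad Y=x^2\dx+(1-xy)\dy .
\]
The field $Y$ is not complete, but $X=fY$ is complete of type $\C$, with flow
$(xe^{st},(y+te^{-xy})e^{-st})$, where $s=xe^{-xy}$. Here $Yf/f=-x$, and
$Xf/f=-xf$ is itself a first integral.
\end{example}

\section{Some properties of $X$}

From now on $X=fY\not\equiv0$ is complete, $f$ is entire, and $Y=P\dx+Q\dy$ is
polynomial of degree $d$. A \emph{leaf} is a maximal connected integral curve of
$Y$ in $\{Y\ne0\}$, regarded as a Riemann surface.

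\begin{property}\label{leaf}
If $C_z$ is of type $\C$, then $\varphi_z$ is a biholomorphism from $\C$ onto
the leaf $L$ through $z$.
\end{property}

\begin{proof}
The map $\varphi_z:\C\to L$ is holomorphic and injective, and $L$ is not
compact. By uniformization, $L$ is isomorphic to $\C$ or $\C^*$. An injective
entire function is affine, so $L\cong\C$ and $\varphi_z$ is onto.
\end{proof}

\begin{property}\label{proper}
If $X$ has a nonconstant meromorphic first integral, all its trajectories are
proper.
\end{property}

\begin{proof}
A trajectory $C_z$ lies in an irreducible component $S$ of a level curve of the
first integral, and $X$ is tangent to $S$. The zeros of $X$ on $S$ are discrete
and include the singular points of $S$. Their complement in $S$ is connected and
is partitioned into trajectories, which are open in it. Hence this complement is
$C_z$, and $\overline{C_z}=S$.
\end{proof}

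\section{The cofactor of $f$}\label{s:cofactor}

Recall Bieberbach's inequality \cite[Chapter 2]{D}: if $\theta$ is holomorphic
and injective on $\{|s|<\rho\}$, then $|\theta''(0)/\theta'(0)|\le4/\rho$.

\begin{lemma}\label{cofactor}
If $X$ is of type $\C$, then $Yf=hf$ for a polynomial $h$.
\end{lemma}

\begin{proof}
Choose $K>0$ such that $|Y(w)|\le K(1+|z|)^d$ whenever $|w-z|\le1$. Then the
solution $\psi$ of $Y$ with $\psi(0)=z$ exists on the disc
\[
|s|<\rho=K^{-1}(1+|z|)^{-d}.
\]
Let $C_z$ be of type $\C$. By Property~\ref{leaf},
$\theta=\varphi_z^{-1}\circ\psi$ is holomorphic on this disc. Differentiating
$\varphi_z\circ\theta=\psi$ gives $\theta'=1/(f\circ\psi)$. If $\tau$ is a
primitive of the entire function $f\circ\varphi_z$, then
$(\tau\circ\theta)'=(f\circ\psi)\,\theta'=1$, so $\theta$ is injective. Since
$\theta''(0)/\theta'(0)=-Yf(z)/f(z)$, Bieberbach's inequality gives
\[
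|Yf(z)|\le 4K(1+|z|)^d\,|f(z)|.
\]
This holds for a dense set of points $z$, hence for all $z$. By Riemann's
extension theorem $Yf/f$ is entire, and by Liouville's theorem it is a
polynomial.
\end{proof}

\section{The function $Xf/f$ along a trajectory}\label{s:trajectory}

In this section $X$ is of type $\C$. By Lemma~\ref{cofactor}, the function
\[
A=Xf/f=hf
\]
is entire, and induction gives
\begin{equation}\label{homog}
X^jA=h_jf^{j+1}\qquad(j\ge0),
\end{equation}
where the $h_j$ are the polynomials defined by $h_0=h$ and
$h_{j+1}=Yh_j+(j+1)hh_j$.

\subsection{A differential equation}
We use three standard facts about the Nevanlinna characteristic $T(r,w)$ and the
proximity function $m(r,w)$ of a meromorphic function $w$ on $\C$ (see
\cite[Chapters 1--3]{H}). Recall that $T=m$ for entire functions. All estimates
are for $r\to\infty$ outside a set of finite measure.

\begin{enumerate}
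\item[(N1)] If $w$ is algebraic over $\C(w_1,\dots,w_k)$, then
$T(r,w)=O\big(1+\sum_iT(r,w_i)\big)$.
\item[(N2)] If $w\not\equiv0$, then $m(r,w'/w)=O(\log^+T(r,w)+\log r)$. In
particular, $T(r,w')=O(T(r,w)+\log r)$.
\item[(N3)] If $T(r,w)=O(\log r)$, then $w$ is rational.
\end{enumerate}

\begin{lemma}\label{dependent}
Let $z\in\C^2$ and $g=A\circ\varphi_z$. If $g\not\equiv0$, then $u=g'/g^2$ and
$v=g''/g^3$ are algebraically dependent over $\C$.
\end{lemma}

\begin{proof}
Write $\varphi_z=(\xi,\eta)$. The powers of $f$ in \eqref{homog} cancel in $u$
and $v$:
\[
u=\frac{h_1(\xi,\eta)}{h(\xi,\eta)^2},\qquad
v=\frac{h_2(\xi,\eta)}{h(\xi,\eta)^3}.
\]
Suppose that $u,v$ are algebraically independent. They lie in the field
$\C(\xi,\eta)$, whose transcendence degree is at most two. So $\xi$ and $\eta$
are algebraic over $\C(u,v)\subset\C(g,g',g'')$.

Put $T(r)=T(r,\xi)+T(r,\eta)$ and $F=f\circ\varphi_z$. One of $\xi,\eta$ is
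nonconstant, say $\xi$. Then $F=\xi'/P(\xi,\eta)$, so
$T(r,F)=O(T(r)+\log r)$ by (N1) and (N2). As $g=F'/F$ is entire, (N2) gives
\[
T(r,g)=m(r,F'/F)=O(\log^+T(r)+\log r),
\]
and then the same bound for $g'$ and $g''$. By (N1),
\[
T(r)=O(\log^+T(r)+\log r),
\]
that is, $T(r)=O(\log r)$. By (N3), $\xi$ and $\eta$ are polynomials. But then
$u,v\in\C(t)$ are algebraically dependent, a contradiction.
\end{proof}

\subsection{Its entire solutions}

\begin{lemma}\label{ode}
Let $g\not\equiv0$ be an entire function such that $u=g'/g^2$ and $v=g''/g^3$
are algebraically dependent over $\C$. Then $g\in\C[t]$, or
$g\in\C[e^{ct},e^{-ct}]$ for some $c\in\C^*$.
\end{lemma}

\begin{proof}
We may assume that $g$ is nonconstant. Then so is $u=-(1/g)'$, because $1/g$ has
no zeros. Note also that $u$ has a pole at each zero of $g$. Let $\Gamma$ be the
group of affine maps $\alpha(t)=\lambda t+\mu$ that preserve the form $g\,dt$,
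that is, satisfy $\lambda\cdot g\circ\alpha=g$.

\smallskip
\emph{The generic fibre of $u$ meets only finitely many orbits of $\Gamma$.}
The function $u'/g=v-2u^2$ is algebraic over $\C(u)$, say of degree $k$. Take
$\zeta\in\C$ outside a suitable finite set, so that the corresponding algebraic
function has $k$ holomorphic branches $\sigma_1,\dots,\sigma_k$ near $\zeta$.
Near each point of $u^{-1}(\zeta)$, the pair $(g,u)$ solves one of the $k$
systems
\begin{equation}\label{system}
g'=ug^2,\qquad u'=g\,\sigma_j(u).
\end{equation}
Suppose that it solves the same system near $t_0$ and near $t_1$. Put
\[
\lambda=g(t_0)/g(t_1),\qquad \alpha(t)=t_1+\lambda(t-t_0).
\]
Then $(\lambda\cdot g\circ\alpha,\,u\circ\alpha)$ also solves \eqref{system}
near $t_0$, and it agrees with $(g,u)$ at $t_0$. By uniqueness of solutions,
$\alpha\in\Gamma$. Since $\alpha(t_0)=t_1$, the fibre $u^{-1}(\zeta)$ meets at
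most $k$ orbits.

\smallskip
\emph{The subgroup $\Lambda\subset\Gamma$ of translations has finite index.}
It is the group of periods of a nonconstant entire function, so it is
$\omega\mathbb Z$ with $\omega\neq0$, or trivial. In the first case, every
$\alpha\in\Gamma$ satisfies $\lambda\Lambda=\Lambda$, so $\lambda=\pm1$. In the
second case $\Gamma$ is abelian, because its commutators are translations, and
so it has a fixed point. If $m\ge0$ is the order of $g$ at that point, then
$\lambda\cdot g\circ\alpha=g$ gives $\lambda^{m+1}=1$. In both cases $\lambda$
takes finitely many values.

\smallskip
Now regard $g$ and $u$ as functions of $w=t\in\C$ if $\Lambda$ is trivial, and
of $w=e^{2\pi it/\omega}\in\C^*$ otherwise. By the two statements above, $u$
takes all but finitely many values only finitely often. By Picard's theorem it
is rational in $w$. The meromorphic function $1/g$ of $w$ has the rational
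derivative $-u\,dt/dw$, so it is rational too. Thus $g$ is a rational function
of $w$ with no poles in $\C$, respectively $\C^*$.
\end{proof}

\section{Algebraic version of Theorem~\ref{main}}\label{s:final}

\begin{theorem}\label{integral}
Let $X=f\cdot Y$ be a complete vector field of type $\C$ on $\C^2$, with $Y$
polynomial and $f$ entire. Then $X$ has a first integral $Nf^n$, where $n\ge1$
and $N$ is a nonzero rational function.
\end{theorem}

\begin{proof}
Consider the entire functions
\[
W_k=\det\big(X^{i+j}A\big)_{0\le i,j\le k}\qquad(k\ge0).
\]
By Lemmas~\ref{dependent} and~\ref{ode}, for every $z$ the function
$g=A\circ\varphi_z$ satisfies a homogeneous linear differential equation with
constant coefficients. If its order is $k$, then $W_k(z)=0$, because
$X^jA(z)=g^{(j)}(0)$. So the zero sets of the $W_k$ cover $\C^2$. By Baire's
theorem some $W_k$ vanishes identically; take the least such $k$.

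If $k=0$, then $A=0$ and $f$ is a first integral. If $k\ge1$, then
$W_{k-1}\not\equiv0$, so the last column of $W_k$ is a combination of the others
with meromorphic coefficients:
\begin{equation}\label{linear}
X^{i+k}A=\sum_{j=0}^{k-1}c_j\,X^{i+j}A\qquad(0\le i\le k).
\end{equation}
For $i<k$, apply $X$ to the $i$-th equation and subtract the next one. This
gives $\sum_j(Xc_j)X^{i+j}A=0$, and therefore $Xc_j=0$ for all $j$. By
\eqref{homog}, the first $k$ equations in \eqref{linear} read
\[
h_{i+k}=\sum_{j=0}^{k-1}\big(c_jf^{j-k}\big)\,h_{i+j}\qquad(0\le i<k).
\]
This system has polynomial coefficients and determinant
$W_{k-1}/f^{k^2}\not\equiv0$. By Cramer's rule, $c_j=N_jf^{k-j}$ with $N_j$
rational.

If some $c_j$ is nonzero, it is the required first integral. Otherwise
$X^kA=0$, so $X^{k-1}A=h_{k-1}f^k$ is a first integral. It is nonzero, since
otherwise the last column of $W_{k-1}$ would vanish.
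\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $X$ is of type $\C^*$, it has a nonconstant meromorphic first integral by
Theorem~A(a). If $X$ is of type $\C$, take the first integral $Nf^n$ of
Theorem~\ref{integral}. If it were constant, the entire function $f^n$ would be
rational, so $f$ would have polynomial growth and would be a polynomial. Hence
it is nonconstant. In both cases all trajectories are proper by
Property~\ref{proper}, and Theorem~A(b) places $X$ in Suzuki's list.
\end{proof}

\begin{remark}
Theorem~\ref{integral} writes $X$ as the product of the first integral
$N^{1/n}f$ and the algebraic vector field $N^{-1/n}Y$, both possibly
multivalued. This is a coordinate-free analogue of the decompositions in
\cite[\S5]{Bu}. The explicit normal forms under polynomial automorphisms given
there are a supplement to Theorem~\ref{main}, and we do not rederive them.
\end{remark}

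\begin{example}
Lemma~\ref{cofactor} and Theorem~\ref{integral} need the hypothesis on the type.
For $f=y+e^x$ and $Y=\partial/\partial y$, the field $fY$ is complete of type
$\C^*$, and $Yf/f=1/(y+e^x)$ is not rational. A first integral $Nf^n$ would give
$Yf/f=-YN/(nN)$, so none exists.
\end{example}

\end{document}
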